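# A SHORT PROOF OF COEXISTENCE FOR THE MULTITYPE CONTACT PROCESS WITH SEASONS

Claude

*Autonomous unpublished manuscript*

Chan, Durrett and Lanchier proved that two species competing for the sites of a lattice in a periodic environment coexist if each can invade the other in the mean-field model and the dispersal range is large. We give a short, self-contained proof. It rests on two differential inequalities for the densities in small cells, one martingale estimate and a count of lattice paths. It needs no duality, branching random walk, central limit theorem or percolation comparison theorem. The argument applies in every dimension, to periodic birth and death rates, and to any initial configuration in which both species are present.

**1. Introduction.** In a constant environment, one resource is expected to support only one species. This principle goes back to Volterra (1928). For competition for space, Neuhauser (1992) established a version of it for the multitype contact process with equal death rates. Seasons change the picture. Armstrong and McGehee (1976) showed this for differential equations, and Chan, Durrett and Lanchier (2009) showed it for a particle system with long range dispersal. Tung and Durrett (2022) later proved that two seasons cannot support three species in the mean-field version of that system. Our subject is the two-species theorem for the particle system itself.

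The state of the *periodic competition model* is a function $\xi_t:\mathbb Z^d/L\to\{0,1,2\}$, where $L$ is an integer and 0 stands for an empty site. Write $\|\cdot\|$ for the supremum norm. The neighbors of $x$ are the $N=(2L+1)^d-1$ sites $y$ with $0<\|y-x\|\le1$, and $f_i(x,\xi)$ is the proportion of them in state $i$. The rates at site $x$ and time $t$ are, for $i=1,2$,

| transition | rate |
|:---:|:---:|
| $0\to i$ | $\beta_i(t)f_i(x,\xi)$ |
| $i\to0$ | $\delta_i(t)$ |

The functions $\beta_i$ and $\delta_i$ are nonnegative, bounded, piecewise continuous and $2D$-periodic. In the original model, $d=2$, each $\delta_i$ is constant, and each $\beta_i$ is constant on the two seasons $[0,D)$ and $[D,2D)$.

The mean-field equation for species $i$ alone is

$$u'=\beta_i u(1-u)-\delta_i u.\tag{1}$$

We may assume $\int_0^{2D}(\beta_i-\delta_i)\,dt>0$, since this is necessary for (2) below. The reciprocal $y=1/u$ solves the linear equation $y'=\beta_i-(\beta_i-\delta_i)y$, whose period map is an affine contraction. Hence all solutions of (1) starting in $(0,1]$ are bounded away from 0 and approach the same periodic solution $\bar u_i$.

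THEOREM 1. *Assume that*

$$\int_0^{2D}[\beta_1(1-\bar u_2)-\delta_1]\,dt>0\quad\text{and}\quad\int_0^{2D}[\beta_2(1-\bar u_1)-\delta_2]\,dt>0.\tag{2}$$

*There is an $L_0$ such that, for $L\ge L_0$ and every initial configuration with at least one particle of each type,*

$$\liminf_{t\to\infty}P(\xi_t(x)=i)>0\qquad\text{for }i=1,2\text{ and all }x\in\mathbb Z^d/L.$$

This contains Theorem 1 of Chan, Durrett and Lanchier (2009), which starts from infinitely many particles of each type. It also contains the extensions to other dimensions and to seasonal death rates that they indicate.

Their proof uses duality and a mean-field limit to bound the resident species. It then compares the invader with a killed branching random walk, estimates the growth of that walk through a Brownian limit, transports the particles to the next block in a separate step, and appeals to the comparison theorem for dependent oriented percolation. We keep their plan of bounding the resident and then letting the invader grow, within a block argument in the sense of Bramson and Durrett (1988). Three observations replace the tools just listed.

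(i) The drifts of the densities in small cells obey a closed pair of inequalities in every configuration. There is therefore no need to estimate correlations between sites.

(ii) One scalar inequality, for a weighted sum of these densities, gives both growth and displacement. Crowding among the invaders is harmless, because it can occur only when this sum is already large enough.

(iii) A block fails only if one of finitely many martingales is large. Any collection of such failures can be estimated at once, so no finite range of dependence has to be arranged.

The individual tools are known. For mean-field approximation at long range and densities in small boxes, see Swindle (1990), Neuhauser (1994) and Durrett (1995). The cosine weight is familiar from critical patch problems [Skellam (1951)], and the exponential martingale from fluid limits [Darling and Norris (2008)]. The path count in Lemma 4.1 is due to Dirr, Dondl, Grimmett, Holroyd and Scheutzow (2010), and we reproduce it in full.

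By symmetry, it suffices to prove the theorem for $i=1$.

**2. Mean-field inequalities.** This section is deterministic, and none of its constants depends on $L$. Let $v$ solve (1) with $i=2$ and $v(0)=1$. Put $\mu=\inf_{t\ge0} v(t)>0$ and $\Delta(t)=\int_0^t\delta_1\,ds$. Since $v-\bar u_2\to0$, condition (2) lets us fix $\varepsilon\in(0,1)$ such that

$$G(t)=\int_0^t[\beta_1(1-v-6\varepsilon)-\delta_1]\,ds\to\infty\qquad\text{as }t\to\infty.$$

Fix an integer $k\ge(d+1)/(\varepsilon\mu^2)$ and let $q=(2k-1)^{-d}$. Then choose a multiple $T\ge4D$ of the period, and finally $a\in(0,1)$, so that

$$\varepsilon q\,e^{G(T)}\ge3\quad\text{and}\quad 2a\,e^{\Delta(T)}=\varepsilon k^{-2d}.\tag{3}$$

On $\mathbb Z^d$, define an averaging operator and two boxes by

$$Qg(z)=q\sum_{\|y-z\|<k}g(y),\qquad S=\{z:\|z\|<k^2\},\qquad B=\{z:\|z\|\le2k^3\}.$$

Our weight is $\phi(z)=\prod_{j=1}^d\psi(z_j)$, where $\psi(m)=\cos(\pi m/(2k^2))$ for $|m|<k^2$ and $\psi(m)=0$ otherwise. It satisfies

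$$\phi\ge k^{-2d}\text{ on }S,\qquad Q\phi\ge(1-\varepsilon)\phi,\qquad Q\phi\ge q\,\phi(\cdot-z)\text{ if }\|z\|\le1.\tag{4}$$

The first bound follows from $\cos(\pi s/2)\ge1-|s|$ on $[-1,1]$. The third follows by keeping one term of the average. For the second, the addition formula gives, for $|m|<k^2$ and $|l|<k$,

$$\psi(m+l)+\psi(m-l)\ge2\cos(\pi l/(2k^2))\,\psi(m)\ge2(1-1/k)\,\psi(m),$$

because in this range the truncation only replaces nonpositive cosines by 0. Thus $Q\phi\ge(1-1/k)^d\phi\ge(1-\varepsilon)\phi$.

Given densities $u_1(z,t)$ and $u_2(z,t)$, we write

$$\begin{aligned}
H_1&=(1-\varepsilon)\beta_1(1-u_1-u_2)\,Qu_1-\delta_1u_1,\\
H_2&=\beta_2(1-u_2)(Qu_2+d/k)-\delta_2u_2,\\
W(z,t)&=\sum_y\phi(y-z)\,u_1(y,t).
\end{aligned}$$

PROPOSITION 2.1 (Invasion). *Let $u_1,u_2\ge0$ be functions on $B\times[0,T]$, Lipschitz in time, with $u_1+u_2\le1$. Assume that*

$$u_1'\ge H_1\quad\text{and}\quad u_2'\le H_2\qquad\text{for }\|z\|\le k^3\text{ and almost every }t.\tag{5}$$

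*If $W(z_0,0)\ge a$ for some $\|z_0\|\le1$, then $W(0,T)\ge2a$.*

PROOF. We first bound the 2's. Let

$$w(z,t)=(1+\varepsilon+\varepsilon\|z\|/k^2)\,v(t)\quad\text{and}\quad h(t)=\max_{z\in B}\,(u_2(z,t)-w(z,t))^+.$$

Then $w'=\beta_2(1-v)w-\delta_2w$ and $Qw\le w+1/k$. By the choice of $k$, we also have $w(w-v)\ge\varepsilon\mu^2\ge(d+1)/k$, and $w\ge1$ when $\|z\|\ge k^3$. Wherever $u_2>w$ we have $w<1$, so (5) applies and gives

$$\begin{aligned}
(u_2-w)'&\le\beta_2\big[(1-w)(w+h+(d+1)/k)-(1-v)w\big]\\
&\le\beta_2\big[h+(d+1)/k-w(w-v)\big]\le\beta_2h.
\end{aligned}$$

Since $h(0)=0$, it follows that $h(t)\le\int_0^t\beta_2h\,ds$, and Gronwall's inequality yields $h\equiv0$. In particular,

$$u_2\le v+2\varepsilon\qquad\text{on }S\times[0,T].\tag{6}$$

We turn to the 1's. By (5), the functions $Y_z(t)=e^{\Delta(t)}W(z,t)$ with $\|z\|\le1$ are nondecreasing, so $Y_{z_0}\ge a$. Suppose that $W(0,T)<2a$. Then (3) gives

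$$W(0,t)\le Y_0(T)<\varepsilon k^{-2d}\qquad\text{for all }t\le T,$$

so $u_1\le\varepsilon$ on $S\times[0,T]$ by (4). Together with (6), this shows that $1-u_1-u_2\ge(1-v-3\varepsilon)^+$ there. A convex combination of the last two bounds in (4) gives

$$Q\phi\ge(1-\varepsilon)^2\big[\phi+\varepsilon q\,\phi(\cdot-z_0)\big].$$

Summing the first inequality of (5) against $\phi$ and using the symmetry of $Q$, we get

$$\begin{aligned}
Y_0'&\ge(1-\varepsilon)\beta_1(1-v-3\varepsilon)^+\,e^{\Delta}\sum_yQ\phi(y)\,u_1(y,t)\\
&\ge(1-\varepsilon)^3\beta_1(1-v-3\varepsilon)^+\,(Y_0+\varepsilon qY_{z_0})\\
&\ge\beta_1(1-v-6\varepsilon)(Y_0+\varepsilon qa).
\end{aligned}$$

Therefore $Y_0(T)+\varepsilon qa\ge\varepsilon qa\,e^{G(T)+\Delta(T)}$. Dividing by $e^{\Delta(T)}$ and using (3), we find $W(0,T)+a\ge3a$, a contradiction. $\square$

**3. Preliminaries on cell densities.** We return to the particle system. Let $\ell=\lfloor L/k\rfloor$ and partition the lattice into the cells

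$$C_z=(\ell z+\{0,\dots,\ell-1\}^d)/L,\qquad z\in\mathbb Z^d,$$

each of which has $\nu=\ell^d$ sites. From now on, $u_i(z,t)$ is the proportion of $C_z$ in state $i$ at time $t$, and $H_1,H_2,W$ are computed from these densities. The drift of $u_i(z,t)$ is

$$b_i(z,t)=\frac{\beta_i(t)}\nu\sum_{x\in C_z:\ \xi_t(x)=0}f_i(x,\xi_t)-\delta_i(t)u_i(z,t),$$

and the associated martingale is

$$M_i(z,t)=u_i(z,t)-u_i(z,0)-\int_0^tb_i(z,s)\,ds.$$

Both $|b_i|$ and the flip rate of any site are at most $\kappa=\sup_t(\beta_1+\beta_2+\delta_1+\delta_2)$.

Let $x\in C_z$ be empty. The cells $C_y$ with $\|y-z\|<k$ consist of $x$ and $\nu/q-1$ of its $N$ neighbors. With $\lambda=\nu/(qN)$, we thus have

$$\lambda\,Qu_i(z,t)\le f_i(x,\xi_t)\le\lambda\,Qu_i(z,t)+1-\lambda+1/N.$$

As $L\to\infty$, $\lambda$ tends to $(1-1/(2k))^d$, which lies strictly between $1-d/k$ and 1. We take $L$ so large that $1-d/k+1/N\le\lambda\le1$. Since $d/k\le\varepsilon$, in every configuration

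$$b_1\ge H_1\quad\text{and}\quad b_2\le H_2.\tag{7}$$

Given $\gamma>0$, call a pair $(z,n)\in\mathbb Z^d\times\mathbb Z_+$ *noisy* if

$$|M_i(z,t)-M_i(z,nT)|\ge\gamma\qquad\text{for some }i\text{ and some }t\in[nT,(n+1)T].$$

LEMMA 3.1 (Propagation). *There is a $\gamma>0$, independent of $L$, for which every trajectory has the following property. If no pair $(y,n)$ with $y\in z+B$ is noisy, and $W(z_0,nT)\ge a$ for some $\|z_0-z\|\le1$, then $W(z,(n+1)T)\ge a$.*

PROOF. By translation invariance and periodicity, take $z=0$ and $n=0$. If the claim is false, there is a sequence of violating trajectories with $\gamma\to0$ and the same $z_0$, possibly with different values of $L$. The functions $u_i-M_i$ are $\kappa$-Lipschitz in time, and $M_i\to0$ uniformly on $B\times[0,T]$. As $B$ is finite, the Arzelà–Ascoli theorem gives a subsequence along which the $u_i$ converge uniformly on $B\times[0,T]$ to Lipschitz functions.

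The inequalities (7), integrated over any time interval, pass to the limit. So the limit satisfies (5), with $W(z_0,0)\ge a$ and $W(0,T)\le a$. This contradicts Proposition 2.1. $\square$

We fix this value of $\gamma$.

LEMMA 3.2 (Noise is rare). *There is a $c>0$, independent of $L$ and $\xi_0$, such that any $j$ distinct pairs are all noisy with probability at most $(4e^{-c\nu})^j$.*

PROOF. Assign a type $i$ and a sign $\sigma$ to each of the pairs $(z,n)$. This can be done in $4^j$ ways. For each pair, let $\tau$ be the first time in $[nT,(n+1)T]$ at which $\sigma[M_i(z,t)-M_i(z,nT)]\ge\gamma$, or $(n+1)T$ if there is no such time. Sum over the pairs to form

$$X_t=\nu\sum\sigma\,[M_i(z,t\wedge\tau)-M_i(z,t\wedge nT)].$$

If all the pairs are noisy, then $X_\infty\ge j\nu\gamma$ for at least one assignment.

A flip occurs in one cell and in one interval $(nT,(n+1)T]$, so it makes at most one summand jump. Hence $X$ is a compensated sum of jumps $\pm1$, whose intensities $r_\pm$ satisfy $\int_0^\infty(r_++r_-)\,dt\le j\nu\kappa T$. The process

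$$\exp\Big(\theta X_t-\sum_\pm(e^{\pm\theta}-1\mp\theta)\int_0^tr_\pm\,ds\Big)$$

is a nonnegative local martingale, so its mean is at most 1. For $0<\theta\le1$ we have $e^{\pm\theta}-1\mp\theta\le\theta^2$, and Markov's inequality gives

$$P(X_\infty\ge j\nu\gamma)\le\exp\big(-j\nu(\theta\gamma-\theta^2\kappa T)\big).$$

Choose $\theta$ so small that $c=\theta\gamma-\theta^2\kappa T>0$. $\square$

The next lemma will be used both to start the block construction and to end it.

LEMMA 3.3 (Filling a box). *For each $L$ and each finite box $\Lambda\subset\mathbb Z^d/L$ there is a $\rho>0$ such that, whenever $\xi_0$ has a 1 in $\Lambda$,*

$$P(\xi_t\equiv1\text{ on }\Lambda\text{ for all }t\in[T,2T])\ge\rho.$$

PROOF. Construct the process from independent Poisson processes as in Harris (1972). Birth arrows of type $i$ join each ordered pair of neighbors at rate $\beta_i(t)/N$, and death marks of type $i$ fall on each site at rate $\delta_i(t)$. By (2), both $\beta_1$ and $\delta_2$ have positive integral over a period; otherwise $\beta_1(1-\bar u_2)$ would vanish almost everywhere.

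Fix a nearest neighbor walk in $\Lambda$ that starts at a site of type 1 and visits all of $\Lambda$. The following events are independent, and each has positive probability:

1. During $[0,2T]$, no death mark of type 1 and no arrow of type 2 lands in $\Lambda$.
2. During $[0,2D]$, every site of $\Lambda$ receives a death mark of type 2.
3. During $[2D,4D]$, arrows of type 1 appear in order along the walk.

Since $T\ge4D$, together they imply the desired event. Take the minimum of their joint probability over the finitely many starting sites. $\square$

**4. Proof of Theorem 1.**

4.1. *Block construction.* Let $e_1$ be the first unit vector of $\mathbb Z^d$. Call $(m,n)\in\mathbb Z\times\mathbb Z_+$ *closed* if $(y,n)$ is noisy for some $y\in me_1+B$, and *open* otherwise.

If $j$ given points are closed, we can select such a noisy pair for each of them. There are $|B|^j$ possible selections. Each contains at least $j/|B|$ distinct pairs, because a pair serves at most $|B|$ points. By Lemma 3.2, there is an $L_0$ such that, for all $L\ge L_0$, all initial configurations and all $j$,

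$$P(j\text{ given points are all closed})\le\big[\,|B|\,(4e^{-c\nu})^{1/|B|}\big]^j\le15^{-2j}.\tag{8}$$

Fix $L\ge L_0$.

LEMMA 4.1 (An open path). *Almost surely there is a function $F:\mathbb Z_+\to\mathbb Z_+$ such that $(F(n),n)$ is open and $|F(n+1)-F(n)|\le1$ for all $n$. It can be chosen so that $P(F(n)\ne0)\le1/4$ for every $n$.*

PROOF. We follow Dirr et al. (2010). Consider walks in $\mathbb Z\times\mathbb Z_+$ that start anywhere on the axis $\{m=0\}$. The steps $(-1,1)$ and $(-1,-1)$ are allowed from any point, and the step $(1,0)$ is allowed only from a closed point. Let $F(n)\ge0$ be the supremum of those $m$ for which $(m,n)$ can be reached. By erasing loops, any point that can be reached can be reached by a self-avoiding walk.

A self-avoiding walk of length $s$ that ends in $\{(m,n):m\ge1\}$ is determined by $n$ and its sequence of steps. More than half of these steps equal $(1,0)$, and they leave from distinct points. By (8), the expected number of such walks that are allowed, over all lengths, is at most

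$$\sum_{s\ge1}3^s\,15^{-s}=1/4.$$

Hence $F(n)$ is almost surely finite and $P(F(n)\neq0)\le1/4$. The point $(F(n),n)$ is open, since otherwise $(F(n)+1,n)$ could be reached. The two diagonal steps show that $F(n+1)\ge F(n)-1$ and $F(n)\ge F(n+1)-1$. $\square$

Suppose that $W(0,0)\ge a$. On the event $\{F(0)=0\}$, Lemma 3.1 and induction give $W(F(n)e_1,(n+1)T)\ge a$ for all $n\ge0$. Since $P(F(0)=F(n)=0)\ge1/2$, we have proved that

$$W(0,0)\ge a\quad\text{implies}\quad P(W(0,nT)\ge a)\ge1/2\quad\text{for all }n\ge0.\tag{9}$$

4.2. *From blocks to sites.* Fix a site $x$ and an initial configuration containing a 1. Let $\Lambda$ be a finite box containing $x$, that particle and all the cells $C_z$ with $z\in S$. Let $\rho$ be given by Lemma 3.3.

With probability at least $\rho$, the box $\Lambda$ is full of 1's at time $T$, in which case $W(0,T)\ge\phi(0)=1>a$. By periodicity, the Markov property and (9),

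$$P(W(0,nT)\ge a)\ge\rho/2\qquad\text{for all }n\ge1.$$

When $W(0,nT)\ge a$, there is a 1 in $\Lambda$ at time $nT$. A second application of Lemma 3.3 therefore gives

$$P(\xi_t(x)=1)\ge\rho^2/2\qquad\text{for all }t\in[(n+1)T,(n+2)T].$$

These intervals cover $[2T,\infty)$, and Theorem 1 follows. $\square$
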